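\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\title{A Short Proof That a Grammar-Based Code\\ For Binary Trees Is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Yang and Kieffer proved that their grammar-based code for binary trees is asymptotically optimal for every source having the Domination Property and the Representation Ratio Negligibility Property. We give a short proof of this theorem, including its pointwise and average redundancy bounds with the original constant. The proof rests on one counting inequality, valid for every submultiplicative weight on trees, which is applied to an exponentially damped copy of the dominating function. No entropy estimates are used. Universality for balanced leaf-centric and depth-centric sources is then derived from a single further lemma.
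\end{abstract}

\section{Introduction}

A binary tree can be compressed by listing each of its distinct subtrees once, as a rule of a grammar, and then encoding the grammar. Zhang, Yang and Kieffer \cite{zyk} built a code $(\phi_e,\phi_d)$ on this idea, in analogy with the grammar-based codes for strings in \cite{ky}. Their main theorem \cite[Theorem 2]{zyk} bounds the redundancy of the code in terms of the number of distinct subtrees. The purpose of this paper is to prove that theorem more simply. We first fix the setting, which is that of \cite{zyk}. Throughout, $\log$ means $\log_2$.

{\it Binary Tree Sources.} Our trees are finite, rooted and ordered, each vertex has zero or two children, and isomorphic trees are identified. Let $\T^*$ be the set of all such trees, let $t^*$ be the one-vertex tree, and let $\T=\T^*\setminus\{t^*\}$. Write $|t|$ for the number of leaves of $t$, and $\T_n$ for the set of trees with $n$ leaves. A {\it filter} $\F$ is a partition of $\T$ into finite nonempty sets. A {\it binary tree source} is a triple $(\T,\F,P)$ in which $P:\T\to[0,1]$ has sum $1$ over each $F\in\F$. The statement $\lim_{F\in\F}x_F=x$ means that each neighborhood of $x$ contains $x_F$ for all but finitely many $F$. Since every $\T_n$ is finite, the numbers $n_F=\min\{|t|:t\in F\}$ tend to infinity in this sense.

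{\it Asymptotic Optimality and Universality.} A lossless code $(\psi_e,\psi_d)$ consists of a one-to-one map $\psi_e$ from $\T$ onto a prefix-free set of binary strings, together with its inverse $\psi_d$. With $L[b]$ denoting the length of a string $b$, the average redundancy of the code on $F$ is
$$R(\psi_e,F,P)=\sum_{t\in F,\;P(t)>0}|t|^{-1}\{L[\psi_e(t)]+\log P(t)\}P(t).$$
The code is {\it asymptotically optimal} for the source if $\lim_{F\in\F}R(\psi_e,F,P)=0$. It is {\it universal} for a family of sources if it is asymptotically optimal for each of them.

{\it Earlier Work.} The proof in \cite{zyk} first bounds the codeword length by the empirical entropy of a sequence read off from the grammar. It matches this sequence with the leaves of a pruned copy of the tree, normalizes the dominating function into a probability distribution, and applies Shannon's inequality. Three sums result and are estimated separately. Jensen's inequality is used for one of them, and again to pass to averages. The lower bound on the redundancy comes from a decomposition into divergences.

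We know of no other proof of the theorem. Hucke and Lohrey \cite{hl} quote it to obtain worst-case redundancy bounds, and they analyze a code based on tree straight-line programs with similar tools; see also \cite{ghls}. Munro et al.\ \cite{mnsw} prove universality of a different tree code. For strings, simplified analyses of grammar-based codes have been given by Ga\'nczorz \cite{gan} and D\k{e}bowski \cite{deb}.

{\it Outline of the Proof.} Suppose a weight $\mu$ on trees has total mass $Z$, and the weight of each tree is at most the product of the weights of its left and right subtrees. We multiply these inequalities over the rules of the grammar and cancel common factors. Comparison with the expansion of a power then shows that a tree $t$ with $N$ distinct subtrees satisfies
$$2^{L[\phi_e(t)]}\mu(t)\leq(32Z)^N.$$
The hypothesis on $\mu$ survives multiplication by $e^{-s|t|}$, so the bound applies to a damped copy of the dominating function. The result is affine in $N/|t|$ and can be averaged as it stands. Thus the argument needs no empirical entropy, pruned tree, normalized distribution, Jensen inequality or divergence. The only result we quote is Kraft's inequality: $\sum_b2^{-L[b]}\leq1$ when $b$ ranges over a prefix-free set of binary strings \cite{ct}.

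The individual devices are classical. Expanding a power is the usual way to bound the size of a type class \cite[Ch.~11]{ct}; we do it with $\mu$ in place of the empirical distribution. Exponential damping is the device behind Chernoff and saddle-point bounds \cite{fs}. Inequality (\ref{cancel}) below and the use of $\sum n^{-2}<2$ both have counterparts in \cite{zyk}, where the former is derived from the pruned tree.

Sec.~II describes the code and proves the counting inequality (Theorem 1). Sec.~III proves the main theorem (Theorem 2). Secs.~IV and V treat leaf-centric and depth-centric sources (Theorems 3 and 4). Theorems 2--4 contain the theorems with the same numbers in \cite{zyk}.

\section{Description of the Tree Compression Code}

Secs.~II-A to II-C recall the code of \cite{zyk}, without change. Our analysis begins in Sec.~II-D.

\subsection{Trees and Their Subtrees}

For a vertex $v$ of $t$, the {\it final subtree} $t(v)\in\T^*$ consists of $v$ and its descendants. For $t\in\T$, the final subtrees at the two children of the root are denoted $t_L$ and $t_R$, so that $|t|=|t_L|+|t_R|$. Let $N(t)$ be the number of distinct final subtrees of $t\in\T$. There are $|t|-1$ non-leaf vertices, and every leaf gives $t^*$, so $2\leq N(t)\leq|t|$. The {\it breadth-first order} lists vertices by increasing distance from the root, and from left to right at equal distance.

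\subsection{First Encoding Step}

Fix $t\in\T$ and put $N=N(t)$. List the distinct final subtrees other than $t^*$ as $\tau_0=t,\tau_1,\dots,\tau_{N-2}$, in order of first appearance in the breadth-first order. Put $\tau_T=t^*$, where $T$ is a terminal symbol. The grammar of $t$ has the rules
$$i\to(a_{2i+1},a_{2i+2}),\qquad 0\leq i\leq N-2,$$
where $\tau_{a_{2i+1}}=(\tau_i)_L$ and $\tau_{a_{2i+2}}=(\tau_i)_R$. Expanding the symbol $0$ by these rules returns $t$. Hence $t$ is determined by the sequence
$$S(t)=(a_1,a_2,\dots,a_{2N-2}).$$
Each vertex other than the root has a parent, so each of the symbols $1,\dots,N-2,T$ occurs in $S(t)$. The symbol $0$ does not occur. Let $S_1(t)$ be the sequence of length $N$ obtained by deleting from $S(t)$ the first occurrence of each of $1,\dots,N-2$. Let $W(t)$ be the number of distinct rearrangements of $S_1(t)$.

\subsection{Second Encoding Step}

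If $N=2$, then $|t|=2$ and $\phi_e(t)=1$. Otherwise, let $f_i$ be the number of occurrences of $i$ in $S(t)$, and set $\phi_e(t)=B_1B_2B_3B_4$, where
\begin{itemize}
\item $B_1=0^{N-2}1$;
\item $B_2$ has length $2N-2$ and has its ones at the deleted positions of $S(t)$;
\item $B_3$ is made of $N-1$ alternating runs, starting with ones, of lengths $f_1,\dots,f_{N-2},1$;
\item $B_4$ gives, in $\lceil\log W(t)\rceil$ bits, the lexicographic rank of $S_1(t)$ among its rearrangements. Ranks start at $0$, and the symbols are ordered $1,\dots,N-2,T$.
\end{itemize}
Since $T$ occurs in $S(t)$, we have $L[B_3]\leq2N-2$. Adding the four lengths gives
\begin{equation}
L[\phi_e(t)]\leq5N+\log W(t),
\label{length}
\end{equation}
which also holds when $N=2$.

{\it Decodability.} We check first that the deleted symbols stand in $S(t)$ in the order $1,\dots,N-2$. Let $v_i$ be the first vertex with $t(v_i)=\tau_i$. Then $S(t)$ records the children of $v_0,\dots,v_{N-2}$ in breadth-first order. For $i\geq1$, the parent of $v_i$ is some $v_j$, since an earlier copy of the parent's subtree would supply an earlier copy of $\tau_i$. So the first $i$ in $S(t)$ is the entry recording $v_i$, and the order is as claimed.

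Now take any string that begins with $\phi_e(t)$. Its first $1$ reveals $N$, and if $N=2$ we are done. Otherwise the next $2N-2$ bits are $B_2$, and $B_3$ ends at the first bit of its $(N-1)$-th run. The run lengths give the symbol counts of $S_1(t)$, hence $W(t)$ and the length of $B_4$. From $B_4$ we obtain $S_1(t)$, and inserting $1,\dots,N-2$ at the positions marked by $B_2$ restores $S(t)$. We have found both $t$ and the end of its codeword. Therefore $\phi_e$ and its inverse $\phi_d$ form a lossless code.

\subsection{Performance Bound}

Call $\mu:\T^*\to[0,\infty)$ {\it submultiplicative} if $\mu(t)\leq\mu(t_L)\mu(t_R)$ for all $t\in\T$. If such a function is positive at a tree, it is positive at every final subtree of that tree.

{\bf Theorem 1.} Let $\mu$ be submultiplicative, with $Z=\sum_{u\in\T^*}\mu(u)<\infty$. For every $t\in\T$ with $\mu(t)>0$,
$$L[\phi_e(t)]+\log\mu(t)\leq N(t)\,(5+\log Z).$$

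{\it Proof.} Put $N=N(t)$ and $m_a=\mu(\tau_a)>0$. Each rule of the grammar gives $m_i\leq m_{a_{2i+1}}m_{a_{2i+2}}$. Multiply these $N-1$ inequalities. With products over a sequence taken with multiplicity, we get
$$m_0m_1\cdots m_{N-2}\;\leq\prod_{a\text{ in }S(t)}m_a\;=\;m_1\cdots m_{N-2}\prod_{a\text{ in }S_1(t)}m_a.$$
Cancelling leaves
\begin{equation}
\mu(t)\leq\prod_{a\text{ in }S_1(t)}m_a.
\label{cancel}
\end{equation}
When $(m_1+\cdots+m_{N-2}+m_T)^N$ is multiplied out, the product in (\ref{cancel}) arises once for each rearrangement of $S_1(t)$. The trees $\tau_a$ are distinct, so the sum in parentheses is at most $Z$. Hence $W(t)\mu(t)\leq Z^N$, and (\ref{length}) completes the proof. \done

{\it Example 1.} The rules $0\to(1,2)$, $1\to(2,2)$, $2\to(T,T)$ describe a tree with six leaves. Here $N=4$, $S(t)=(1,2,2,2,T,T)$, $S_1(t)=(2,2,T,T)$ and $W(t)=6$. The proof above reads $6\mu(t)\leq6m_2^2m_T^2\leq(m_1+m_2+m_T)^4\leq Z^4$.

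\section{Conditions Under Which $(\phi_e,\phi_d)$ is Asymptotically Optimal}

We begin with the lower bound on redundancy. The next lemma is a quantitative form of \cite[Lemma 2]{zyk}. It is the textbook proof of the entropy lower bound, carried out term by term.

{\bf Lemma 1.} For any source $(\T,\F,P)$, any lossless code $(\psi_e,\psi_d)$ and any $F\in\F$, we have $R(\psi_e,F,P)\geq-1/n_F$.

{\it Proof.} Put $q(t)=2^{-L[\psi_e(t)]}$. Since $\log y\leq y$ for $y>0$, each $t$ with $P(t)>0$ satisfies
$$\{L[\psi_e(t)]+\log P(t)\}P(t)=-P(t)\log\frac{q(t)}{P(t)}\geq-q(t).$$
Divide by $|t|\geq n_F$, sum over $t$, and apply Kraft's inequality. \done

The main theorem involves two properties of a source, both introduced in \cite{zyk}.

{\it Domination Property.} Let $\Lambda$ be the set of submultiplicative functions $\lambda$ for which there is a positive integer $K(\lambda)$ with
$$\sum_{u\in\T_n}\lambda(u)\leq n^{K(\lambda)},\qquad n\geq1.$$
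A source has the Domination Property if some $\lambda\in\Lambda$ dominates it, meaning that $P(t)\leq\lambda(t)$ for all $t\in\T$. In \cite{zyk} it is further required that $\lambda$ take values in $(0,1]$ and that the sums above be at least $1$. We do not need these restrictions.

{\it Representation Ratio Negligibility (RRN) Property.} Put
$$r(t)=N(t)/|t|,\qquad\rho_F=\sum_{t\in F}r(t)P(t).$$
Both numbers lie in $(0,1]$. A source has the RRN Property if $\lim_{F\in\F}\rho_F=0$.

For $0<x\leq1$, let $\gamma(x)=(x/2)\log(2/x)$.

{\bf Theorem 2.} Let $\lambda\in\Lambda$ and $K=K(\lambda)$.
\begin{itemize}
\item[(a)] For every $t\in\T$ with $\lambda(t)>0$,
$$|t|^{-1}\{L[\phi_e(t)]+\log\lambda(t)\}\leq(2K+10)\,\gamma(r(t)).$$
\item[(b)] If $\lambda$ dominates the source $(\T,\F,P)$, then
$$R(\phi_e,F,P)\leq(2K+10)\,\gamma(\rho_F),\qquad F\in\F.$$
\item[(c)] The code $(\phi_e,\phi_d)$ is asymptotically optimal for every source having both the Domination Property and the RRN Property.
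\end{itemize}

{\it Proof.} Let $\kappa=K+2$ and $0<x\leq1$. The function $\mu(u)=\lambda(u)e^{-\kappa x|u|}$ is submultiplicative because $|u|=|u_L|+|u_R|$. By the inequality $e^y\geq ey$, its total mass satisfies
$$Z\leq\sum_{n\geq1}n^Ke^{-\kappa xn}\leq\sum_{n\geq1}n^K(exn)^{-\kappa}\leq2(ex)^{-\kappa}.$$
Substitute this in Theorem 1 and divide by $|t|$. Whenever $\lambda(t)>0$, we obtain
\begin{equation}
|t|^{-1}\{L[\phi_e(t)]+\log\lambda(t)\}\leq r(t)\Big(6+\kappa\log\frac1x\Big)+\kappa\,(x-r(t))\log e.
\label{affine}
\end{equation}
Since $K\geq1$, both $6$ and $\kappa$ are at most $K+5$, so
\begin{equation}
x\Big(6+\kappa\log\frac1x\Big)\leq(K+5)\,x\log\frac2x=(2K+10)\,\gamma(x).
\label{gamma}
\end{equation}
For (a), take $x=r(t)$ in (\ref{affine}) and use (\ref{gamma}). For (b), take $x=\rho_F$, use $P(t)\leq\lambda(t)$, and average (\ref{affine}) over $F$ with weights $P(t)$. The last term averages to zero, and (\ref{gamma}) applies again. Part (c) follows from (b) and Lemma 1, since $\gamma(x)\to0$ as $x\to0$ and $n_F\to\infty$. \done

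{\bf Remark.} For (c) alone, no estimate of $Z$ is needed. Suppose that $\lambda\geq P$ is submultiplicative and that $\sum_{u\in\T_n}\lambda(u)\leq2^{o(n)}$. For each $s>0$, the function $\lambda(u)2^{-s|u|}$ has a finite total mass $Z_s$, and Theorem 1 gives
$$R(\phi_e,F,P)\leq s+\rho_F\,(5+\log Z_s).$$
Under the RRN Property the right side tends to $s$, which is arbitrary. By Lemma 1, part (c) therefore holds with subexponential growth in place of polynomial growth.

\section{Universality For Leaf-Centric Sources}

Let $\Sigma_1$ be the set of functions $\sigma$ from pairs of positive integers to $[0,1]$ such that $\sum_{i+j=n}\sigma(i,j)=1$ for all $n\geq2$. For $\sigma\in\Sigma_1$, define
$$P_\sigma(t^*)=1,\qquad P_\sigma(t)=\sigma(|t_L|,|t_R|)\,P_\sigma(t_L)P_\sigma(t_R),\quad t\in\T.$$
By induction on $n$, the sum of $P_\sigma$ over $\T_n$ is $1$. With the filter $\F_1=\{\T_n:n\geq2\}$, we obtain the {\it leaf-centric} source $(\T,\F_1,P_\sigma)$ of \cite{kys,zyk}.

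{\bf Theorem 3.} The code $(\phi_e,\phi_d)$ is universal for the family of leaf-centric sources for which
$$C=\sup\Big\{\frac{i+j}{\min(i,j)}:\sigma(i,j)>0\Big\}<\infty.$$

The following lemma supplies the RRN Property, here and in Sec.~V. It is a version of the standard cut-point argument for counting distinct subtrees \cite{dev,slw}. Its hypothesis resembles the ``heavy-twigged'' condition of \cite{mnsw}.

{\bf Lemma 2.} Let $(\T,\F,P)$ be a source such that $P$ extends to a submultiplicative function on $\T^*$. Suppose that for every $k\geq1$ the set
$$E_k=\{u\in\T:P(u)>0,\ \min(|u_L|,|u_R|)<k\}$$
is finite. Then the source has the RRN Property.

{\it Proof.} Fix $k$ and a tree $t$ with $P(t)>0$. Call a vertex $v$ {\it heavy} if $|t(v)|\geq k$. The heavy vertices, if there are any, form a rooted tree in which each vertex has at most two children. Its leaves are the roots of disjoint final subtrees of $t$, so it has at most $|t|/k$ leaves. It has fewer vertices with two children than it has leaves. Thus at most $|t|/k$ vertices of $t$ have two heavy children. Every other non-leaf vertex $v$ of $t$ has $t(v)\in E_k$. Hence $N(t)\leq1+\card(E_k)+|t|/k$, and
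$$\rho_F\leq\frac{1+\card(E_k)}{n_F}+\frac1k.$$
The right side tends to $1/k$ along $\F$, and $k$ is arbitrary. \done

{\it Proof of Theorem 3.} Since $\sigma\leq1$, the function $P_\sigma$ is submultiplicative. It belongs to $\Lambda$ with $K=1$, and it dominates its own source. Every $u\in E_k$ has $|u|<Ck$, so $E_k$ is finite. Apply Lemma 2 and Theorem 2(c). \done

\section{Universality For Depth-Centric Sources}

The depth $d(t)$ is the greatest distance from the root of $t$ to a leaf. Note that $d(t)<|t|$, and that each set $\T^n=\{t\in\T^*:d(t)=n\}$ is finite. Let $\Sigma_2$ be the set of functions $\sigma$ from pairs of nonnegative integers to $[0,1]$ such that $\sum_{\max(i,j)=n-1}\sigma(i,j)=1$ for all $n\geq1$. For $\sigma\in\Sigma_2$, define
$$P_\sigma(t^*)=1,\qquad P_\sigma(t)=\sigma(d(t_L),d(t_R))\,P_\sigma(t_L)P_\sigma(t_R),\quad t\in\T.$$
By induction on $n$, the sum of $P_\sigma$ over $\T^n$ is $1$. With the filter $\F_2=\{\T^n:n\geq1\}$, we obtain the {\it depth-centric} source $(\T,\F_2,P_\sigma)$ of \cite{zyk}.

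{\bf Theorem 4.} The code $(\phi_e,\phi_d)$ is universal for the family of depth-centric sources for which
$$m=\sup\{|i-j|:\sigma(i,j)>0\}<\infty.$$

{\it Proof.} Again $P_\sigma$ is submultiplicative. Since $\T_n\subset\T^0\cup\cdots\cup\T^{n-1}$, the sum of $P_\sigma$ over $\T_n$ is at most $n$. So $P_\sigma\in\Lambda$ with $K=1$, and it dominates its own source. If $u\in E_k$, then one of $u_L,u_R$ has depth less than $k$, and the other has depth less than $k+m$. Thus $d(u)\leq k+m$, and $E_k$ is finite. Apply Lemma 2 and Theorem 2(c). \done

{\bf Remark.} Theorem 4 of \cite{zyk} also assumes that, on the support of $\sigma$, the value of $\max(i,j)$ determines $|i-j|$. Hucke and Lohrey \cite{hl} already removed this assumption, and obtained convergence rates, by appealing to earlier bounds on $N(t)$ for balanced trees.

\section{Conclusions}

The redundancy bounds of Zhang, Yang and Kieffer follow from the inequality $W(t)\mu(t)\leq Z^{N(t)}$ and one choice of the weight $\mu$. Beyond the length bound (\ref{length}), the upper bounds use only one feature of the grammar: $S_1(t)$ is what remains of the right sides of the rules after one copy of each left side, other than the start symbol, is removed. Polynomial growth of the dominating function governs the rate at which the redundancy vanishes, while subexponential growth is enough for asymptotic optimality.

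\end{document}
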